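\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\OO{\mathcal{O}}
\def\Sph{\mathcal{S}}
\def\s{\mathbf{s}}
\def\t{\mathbf{t}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

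\begin{document}

\title[The counterexamples to weak Brill--Noether]{The counterexamples to weak Brill--Noether on a K3 surface of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex K3 surface with $\Pic(X)=\Z H$ and $H^2=2n$. We classify, in every rank, the Mukai vectors $\v=(r,dH,a)$ with $r,d>0$ for which the general semistable sheaf has two nonzero cohomology groups. They are the vectors in a union of explicit regions, each cut out by three linear inequalities coming from consecutive powers of a spherical class. We deduce optimal versions of the bounds of Coskun, Nuer and Yoshioka. For every pair $(r,n)$ we find the largest degree of a counterexample; it equals $r\lfloor (r-1)/2n\rfloor+1$ when $r\geq 4n+2$. There is no counterexample with $a\leq n$ or with $\v^2\geq 2r^2/(n+1)$. The total number of counterexamples of rank $r$ is $Cr^2+O(r^{1+\epsilon})$ for an explicit constant $C>0$.
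\end{abstract}

\maketitle

\section{Introduction}

Before one can study the loci in a moduli space of sheaves where the cohomology jumps, one has to know the cohomology of the general sheaf. On the projective plane, a general stable bundle has at most one nonzero cohomology group \cite{GH98}. The same holds for sheaves of positive rank and slope on an abelian surface of Picard rank one \cite{CNY24}. On a K3 surface it can fail, because of spherical bundles. In this paper we determine exactly when it fails on K3 surfaces of Picard rank one.

\subsection*{Weak Brill--Noether}
Let $X$ be a complex K3 surface with $\Pic(X)=\Z H$, where $H$ is ample and $H^2=2n$. We write $(r,d,a)$ for the Mukai vector $(r,dH,a)$. Let $\v=(r,d,a)$ satisfy
\begin{equation}\label{eq:standing}
r>0,\qquad d>0,\qquad \v^2=2nd^2-2ra\geq -2 .
\end{equation}
Then $\v$ satisfies \emph{weak Brill--Noether} if the general sheaf in the Gieseker moduli space $M_H(\v)$ has at most one nonzero cohomology group. Otherwise we call $\v$ a \emph{counterexample}.

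Coskun, Nuer and Yoshioka \cite[Theorem 1.1]{CNY} proved that there are only finitely many counterexamples of each rank $r\geq2$, even when $n$ varies. They also proved that there are none with $n\geq r$, with $a\leq 1$, or with $d\geq r\lfloor r/n\rfloor+2$. They listed the counterexamples with $r\leq 3n$ and, using a computer, those with $r\leq 20$. For $\v^2=-2$, Liu \cite{Liu} then gave an algorithm computing the cohomology, together with a numerical criterion equivalent to weak Brill--Noether.

Our first result is a classification in closed form, with no restriction on $r$, $n$ or $\v^2$. Let
\[
\Sph=\{(r_1,d_1,a_1)\in\Z_{>0}^3 \mid r_1a_1=nd_1^2+1\}
\]
be the set of Mukai vectors of spherical bundles of positive slope. For $\s\in\Sph$, define $\s_k=(r_k,d_k,a_k)$ by
\[
\begin{pmatrix} r_k & d_k\sqrt n\\ d_k\sqrt n& a_k\end{pmatrix}
=\begin{pmatrix} r_1 & d_1\sqrt n\\ d_1\sqrt n& a_1\end{pmatrix}^{k}.
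\]
Equivalently, $\s_0=(1,0,1)$, $\s_1=\s$ and $\s_{k+1}=(r_1+a_1)\s_k-\s_{k-1}$.

\begin{Thm}\label{thm:class}
Let $\v=(r,d,a)$ satisfy \eqref{eq:standing}. Then $\v$ fails weak Brill--Noether if and only if there are $\s\in\Sph$ and $k\geq1$ such that
\begin{equation}\label{eq:region}
\frac{d_k}{r_k}<\frac dr\leq\frac{d_{k+1}}{r_{k+1}}
\qquad\text{and}\qquad
ra_{k+1}+ar_{k+1}>2ndd_{k+1}.
\end{equation}
\end{Thm}

The pair $(\s,k)$ becomes unique, and depends only on $d/r$, if we require $\s$ to be minimal in the sense of Definition \ref{def:minimal}. The classes of line bundles are always minimal.

\begin{Ex}
Let $n=1$ and $\s=\v(\OO_X(H))=(1,1,2)$, so that $\s_2=(2,3,5)$ and $\s_3=(5,8,13)$. These are the Fibonacci vectors of \cite[Example 6.3]{CNY}. A vector with $1<d/r\leq 3/2$ is a counterexample exactly when $5r+2a>6d$. A vector with $3/2<d/r\leq 8/5$ is a counterexample exactly when $13r+5a>16d$.
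\end{Ex}

\subsection*{Optimal bounds}
The classification gives the following strengthening of \cite[Theorem 1.1]{CNY}.

\begin{Thm}\label{thm:main}
Consider Mukai vectors $\v=(r,d,a)$ satisfying \eqref{eq:standing}.
\begin{enumerate}
\item Let $N(r)$ be the number of triples $(n,d,a)$ for which $\v$ is a counterexample. For every $\epsilon>0$,
\[
N(r)=Cr^2+O_\epsilon(r^{1+\epsilon}),
\]
where $C>0$ is the sum of the series \eqref{eq:C} (Theorem \ref{thm:count}).
\item If $n\geq\min(r,a)$, then $\v$ satisfies weak Brill--Noether. For every $n$ there is a counterexample with $r=n+1$ and one with $a=n+1$ (Theorem \ref{thm:uniform}).
\item If $\v^2\geq \frac{2}{n+1}r^2$, then $\v$ satisfies weak Brill--Noether. For every $n$ the constant $\frac2{n+1}$ is optimal (Theorem \ref{thm:uniform}).
\item If $r>2n$, then the largest $d$ for which there is a counterexample of rank $r$ is
\[
r\left\lfloor\frac{r-1}{2n}\right\rfloor+
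\begin{cases}
3&\text{if }\max(4n-1,3n+3)\leq r\leq 4n,\\
2&\text{for the other $r$ with }\max(3n,2n+2)\leq r\leq 4n+1,\\
1&\text{otherwise}
\end{cases}
\]
(Theorem \ref{thm:degree}).
\end{enumerate}
\end{Thm}

The assertions about $r$ in (2) are from \cite{CNY}. The degree bound of \cite{CNY} is attained when $r=n+1$, but (4) shows that it is about twice the true threshold when $r/n$ is large. For instance, for $n=1$ and $r=100$ it allows $d\leq 10001$, while the largest counterexample has $d=4901$. In the remaining range $r\leq 2n$ the counterexamples were found in \cite[Theorem 9.9]{CNY}; we recover them in Lemma \ref{lem:rank}.

The hypothesis on $\Pic(X)$ cannot be removed. In Picard rank two there are infinitely many counterexamples of each rank $r\geq3$, even with $c_1=H$ (Example \ref{ex:rho2}). We do not compute $h^1$ for the counterexamples, although Proposition \ref{prop:failure} gives a lower bound.

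\subsection*{The strategy}
As in \cite{CNY} and \cite{Liu}, we use Bridgeland stability and the classification of totally semistable walls by Bayer and Macr\`i \cite{BM14b}. In \cite{CNY} one follows the general sheaf $E$ towards the wall defined by $\OO_X[1]$. If $E$ is destabilized on the way, its cohomology requires a separate analysis.

We instead stay where $E$ is stable and let $\OO_X$ break up. The stability conditions lie over a hyperbolic plane, and $\v^\perp$ is a geodesic in that plane. Near this geodesic the only totally semistable walls are of Hilbert--Chow type. Along it, a spherical object can only break into spherical objects having smaller pairing with $\v$. This gives a vanishing theorem by induction (Proposition \ref{prop:pure}). An arithmetic analysis shows that $\OO_X$ first breaks into bundles of classes $\s_k$ and $\s_{k+1}$, and that no Hilbert--Chow wall interferes with these two bundles.

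The hyperbolic picture is taken from \cite{Kaw} and \cite{BB17}, and we draw walls as straight lines as in \cite{Fey20}. Chains of spherical objects on a wall, and their three-term exact sequences, appear in \cite[Section 6]{BM14b}, \cite{CNY} and \cite{Liu}. The intervals of Section \ref{sec:powers} are analogous to those attached to exceptional bundles on the plane in \cite{DLP85}.

\subsection*{Organization of the paper}
Section \ref{sec:background} states the results that we quote. Section \ref{sec:powers} contains the arithmetic of the classes $\s_k$. In Section \ref{sec:resolution} we resolve $\OO_X$ by spherical bundles and show that \eqref{eq:region} forces weak Brill--Noether to fail. We prove the vanishing theorem in Section \ref{sec:vanishing} and complete the proof of Theorem \ref{thm:class} in Section \ref{sec:classification}. Section \ref{sec:consequences} contains the proof of Theorem \ref{thm:main}.

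\section{Background results}\label{sec:background}

\subsection{The Mukai lattice}
For $\v=(r,d,a)$ and $\v'=(r',d',a')$, put
\[
\chi(\v,\v')=-\langle\v,\v'\rangle=ra'+r'a-2ndd'.
\]
For objects of the derived category, this computes $\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F)$. Serre duality reads $\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^\vee$. An object $A$ is \emph{spherical} if $\Ext^*(A,A)$ is one-dimensional in degrees $0$ and $2$ and zero otherwise.

If $r>0$ and $\v^2\geq-2$, then $M_H(\v)$ is nonempty and irreducible. If $\v$ is also primitive, then $M_H(\v)$ consists of stable sheaves and is smooth of dimension $\v^2+2$. If $\v^2=-2$, its only point is a $\mu$-stable spherical vector bundle. See \cite{Muk87,Yos01,KLS06}.

\subsection{The plane of slopes}
We identify a vector of nonzero rank with the point $(x,y)=(d/r,a/r)$, and write $\mu(\v)=d/r$. The \emph{height} of a point is the concave function
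\[
\hgt(x,y)=y-nx^2 .
\]
Thus $\hgt(\v)=-\Delta(\v)$, where $\Delta(\v)=\v^2/2r^2$. We have
\begin{equation}\label{eq:chi}
\frac{\chi(\v,\v')}{rr'}=y+y'-2nxx'=\hgt(\v)+\hgt(\v')+n(x-x')^2 .
\end{equation}
The region $\DD=\{\hgt>0\}$ is the projectivization of the cone of vectors of negative square. It is a projective model of the hyperbolic plane, in which geodesics are straight. We write $[z,z']$ and $(z,z')$ for closed and open segments. The words \emph{above} and \emph{below} compare points with the same $x$-coordinate.

A \emph{hole} is an integral vector $\t$ of positive rank with $\t^2=-2$, or the corresponding point of $\DD$. It has height $(\rk\t)^{-2}$. Its rank and degree are coprime, so it is determined by its slope. In a bounded range of slopes, only finitely many holes have height above a given positive number. By \eqref{eq:chi},
\begin{equation}\label{eq:positive}
\chi(\t,\v)>0\qquad\text{if $\t$ is a hole, $\rk \v>0$ and $\v^2\leq0$.}
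\end{equation}
For a spherical object $A$, let $z_A$ be the hole $\pm\v(A)$.

\subsection{Bridgeland stability conditions}
All stability conditions $\sigma$ will lie in Bridgeland's component $\Stab^\dagger(X)$. We write $Z_\sigma$ for the central charge, and use the following facts.

\begin{enumerate}
\item[(S1)] \cite[Theorem 1.1 and Sections 6, 10, 11]{Bri08}. The kernel of $Z_\sigma$ is a point $z_\sigma\in\DD$ which is not a hole. Every path in $\DD$ that starts at $z_\sigma$ and avoids the holes lifts to a path starting at $\sigma$. Call $z=(x,y)\in\DD$ \emph{geometric} if no hole lies at or above $z$. For such $z$, the stability condition $\sigma_z=\sigma_{xH,tH}$ with $nt^2=\hgt(z)$ lies over $z$ and depends continuously on $z$. The imaginary part of its central charge is a positive multiple of $d-xr$. Its heart contains the $\mu$-semistable sheaves of slope $>x$, and the shifts $F[1]$ of those of slope $\leq x$.

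\item[(S2)] \cite[Proposition 14.2]{Bri08}, \cite[Proposition 2.11]{BM14b}. Fix a rational $x$ and let $y\gg0$. Gieseker stable sheaves of a given primitive class of slope $>x$ are $\sigma_{(x,y)}$-stable. By duality, so is a given spherical bundle of slope $<x$.

\item[(S3)] \cite[Section 9]{Bri08}, \cite{Tod08}, \cite{BM14a}, \cite[Theorem 2.15]{BM14b}. Stability is open in $\sigma$ and in families, and semistability is closed in $\sigma$. The walls for a given class are locally finite. If $\v$ is primitive, $\v^2\geq-2$ and $\sigma$ lies on no wall, then the $\sigma$-stable objects of class $\v$ and fixed phase form a nonempty irreducible variety $M_\sigma(\v)$ of dimension $\v^2+2$.

\item[(S4)] \cite[Lemma 6.2]{BM14b}. The Jordan--H\"older factors of a semistable spherical object are spherical.

\item[(S5)] \cite[Theorem 5.7]{BM14b}. Let $\v$ be primitive with $\v^2>0$, and suppose that there is no $\sigma$-stable object of class $\v$. Then there is an integral vector $\u$ with $Z_\sigma(\u)\in\R_{>0}Z_\sigma(\v)$ such that either $\u^2=0$ and $\langle\u,\v\rangle=1$, or $\u^2=-2$ and $\langle\u,\v\rangle<0$.
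\end{enumerate}

In (S5) there is no need to assume that $\sigma$ is general on its wall. Indeed, the Mukai lattice has rank three, so the vectors $\u$ with $Z_\sigma(\u)\in\R Z_\sigma(\v)$ form a plane, namely the one spanned by $z_\sigma$ and $\v$.

We also use two results of Coskun, Nuer and Yoshioka.

\begin{Prop}\label{prop:CNY}
Let $\v$ satisfy \eqref{eq:standing}. If $a\leq0$, or if $\v^2>0$ and $\mu(\v)\in\Z$, then $\v$ satisfies weak Brill--Noether.
\end{Prop}

\begin{proof}
The first case is \cite[Proposition 4.2]{CNY}. By \cite[Proposition 7.1]{CNY}, $\v$ satisfies weak Brill--Noether if some semistable sheaf of class $(r,d,a')$ with $a'>a$ has $H^1=0$. In the second case, apply this to $I_p(\mu(\v)H)^{\oplus r}$ for a general point $p\in X$.
\end{proof}

\section{Powers of a spherical class}\label{sec:powers}

In this section we attach an interval of slopes to each $\s\in\Sph$. We show that two such intervals are nested or disjoint, and we locate the holes over the maximal ones.

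\subsection{Matrices}
Let $\Gamma$ be the group of matrices
\[
g=\begin{pmatrix}\alpha&\beta\sqrt n\\ \gamma\sqrt n&\delta\end{pmatrix},\qquad \alpha,\beta,\gamma,\delta\in\Z,\quad \alpha\delta-n\beta\gamma=1 .
\]
It acts on slopes by $g\cdot x=(\gamma+\delta x)/(\alpha+n\beta x)$. Let $\Gamma^+$ be the set of elements with nonnegative entries. For $g\in\Gamma^+$, put
\[
J(g)=g\cdot(0,\infty)=\left(\frac\gamma\alpha,\frac{\delta}{n\beta}\right).
\]
The endpoints are Farey neighbors, so two such intervals that meet are nested. In particular, a bounded $J(g)$ contains no integer $p$, as one sees by comparing it with $(p,\infty)$. We have $J(g')\subset J(g)$ if and only if $g^{-1}g'\in\Gamma^+$. In that case either $g'=g$, or the sum of the entries of $g'$ exceeds that of $g$.

We identify $(r,d,a)$ with the symmetric matrix of the introduction. Holes are then the positive definite symmetric elements of $\Gamma$, and $\chi(\t,\v)=\tr(\t^{-1}\v)$ for a hole $\t$. The map
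\[
R_\t(\u)=\chi(\t,\u)\,\t-\u
\]
is an integral isometry, which acts on $\DD$ as the half-turn about $\t$. If $\u$ is a hole, then $R_\t(\u)=\t\u^{-1}\t$ by the Cayley--Hamilton theorem.

Fix $\s\in\Sph$ and put $\mu_k=d_k/r_k$. The $\s_k$ are holes, and $R_{\s_k}$ exchanges $\s_{k-1}$ and $\s_{k+1}$. Matrix multiplication and the recurrence give
\begin{equation}\label{eq:identities}
r_{j+k}=r_jr_k+nd_jd_k,\qquad r_kd_{k+1}-r_{k+1}d_k=d_1,\qquad r_{k-1}r_{k+1}-r_k^2=nd_1^2 .
\end{equation}
Hence $r_{k+1}/r_k$ increases with $k$. Since $r_1+a_1\geq3$, we have $r_{k+1}\geq2r_k$ for $k\geq1$.

For $k\geq1$, let $T(\s,k)$ be the set of $\v$ of positive rank that satisfy \eqref{eq:region}. By \eqref{eq:chi}, it is defined by
\begin{equation}\label{eq:T}
\mu_k<\mu(\v)\leq\mu_{k+1},\qquad \Delta(\v)<r_{k+1}^{-2}+n(\mu_{k+1}-\mu(\v))^2 .
\end{equation}
By \eqref{eq:identities}, the length of this interval of slopes and the supremum of this bound on $\Delta$ are
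\begin{equation}\label{eq:size}
w_k=\frac{d_1}{r_kr_{k+1}}\qquad\text{and}\qquad \delta_k=\frac{r_{k-1}}{r_k^2r_{k+1}}\leq\frac1{r_k^2r_2}.
\end{equation}

\subsection{The intervals}
All the $\s_k$ lie on the line $\ell(\s)$ through $\s_0=\v(\OO_X)$ and $\s$. Its equation is $y=1+\nu x$, where $\nu=(a_1-r_1)/d_1$. The height is strictly concave on $\ell(\s)$, and $\hgt(\s_0)=1\geq\hgt(\s_1)$. Therefore
\begin{equation}\label{eq:nu}
\nu<2n\mu_1,\quad\text{and the height decreases along $\ell(\s)$ for $x\geq\mu_1$.}
\end{equation}
The line meets the parabola $\partial\DD$ at slopes $\xi'(\s)<0<\xi(\s)$, which are the fixed points of the matrix $\s$. They are irrational, since $(r_1+a_1)^2-4$ is not a square. The slopes $\mu_k=\s_k\cdot0$ increase to $\xi(\s)$. Put
\[
I(\s)=(\mu_1,\xi(\s))=\bigsqcup_{k\geq1}(\mu_k,\mu_{k+1}]\subset J(\s).
\]
This interval contains no integer. A class $\t\in\Sph$ lies above, on or below $\ell(\s)$ according as $\xi(\t)$ is greater than, equal to or less than $\xi(\s)$.

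\begin{Lem}\label{lem:nested}
Let $\s,\t\in\Sph$ with $\mu(\t)\in I(\s)$. Then $\rk\t>\rk\s$ and $I(\t)\subset I(\s)$.
\end{Lem}

\begin{proof}
The left endpoint of $J(\t)$ lies in $J(\s)$, so $J(\t)\subset J(\s)$. Thus $\t=\s g$ with $g\in\Gamma^+$ and $g\cdot0>0$, which gives $\rk\t>\rk\s$.

Suppose that $\xi(\t)>\xi(\s)$. Then $\xi(\s)\in J(\t)$. As $\s$ fixes $\xi(\s)$, we get $\xi(\s)\in J(g)$. Transposing gives $\t=g^T\s$, so $\xi(\s)\in J(\t)\subset J(g^T)$. Hence $J(g)$ and $J(g^T)$ are nested. The two matrices have the same sum of entries, so $g=g^T$. Then $\s$ and $\t$ commute, and so $\xi(\t)=\xi(\s)$, a contradiction.
\end{proof}

\begin{Def}\label{def:minimal}
A class $\s\in\Sph$ is \emph{minimal} if $\mu(\s)$ lies in none of the intervals $I(\t)$, $\t\in\Sph$.
\end{Def}

The intervals of distinct minimal classes are disjoint. By Lemma \ref{lem:nested} and induction on the rank, if $\t\in\Sph$ is not minimal, there is a minimal $\s$ with $\mu(\t)\in I(\s)$ and $I(\t)\subset I(\s)$.

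\begin{Lem}\label{lem:minimal}
Let $\s$ be minimal and let $\t$ be a hole with $\mu_k<\mu(\t)<\mu_{k+1}$ for some $k\geq0$.
\begin{enumerate}
\item The hole $\t$ lies strictly below $\ell(\s)$.
\item If $k\geq1$, then $\rk\t>r_{k+1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $k=0$ and $\t$ is on or above $\ell(\s)$, then $\mu(\s)\in I(\t)$, contrary to minimality. Let $k\geq1$. By Lemma \ref{lem:nested}, $\t$ is not above $\ell(\s)$. If it is on $\ell(\s)$, it commutes with $\s$. Then $\s_k^{-1}\t$ is a hole on $\ell(\s)$ with slope in $(0,\mu_1)$, which we have just excluded.

(2) The point $\s_k$ lies between $\t$ and $\t'=R_{\s_k}(\t)$. Hence $\t'$ is strictly above $\ell(\s)$ and has slope less than $\mu_k$. By (1), its slope is negative, so $\t'=(r',-d',a')$ with $r',d',a'\geq1$. From $\t=\s_k(\t')^{-1}\s_k$ we obtain
\[
\rk\t=r'r_k^2+2nd'r_kd_k+na'd_k^2>r_k^2+nd_k^2=r_{2k}\geq r_{k+1}.\qedhere
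\]
\end{proof}

\begin{Prop}\label{prop:reduce}
If $\v\in T(\t,j)$ for some $\t\in\Sph$ and $j\geq1$, then $\v\in T(\s,k)$ for a unique pair $(\s,k)$ with $\s$ minimal.
\end{Prop}

\begin{proof}
There is a unique pair $(\s,k)$ with $\s$ minimal, $k\geq1$ and $\mu_k<\mu(\v)\leq\mu_{k+1}$, and we have $I(\t)\subset I(\s)$. We must show that $\chi(\v,\s_{k+1})>0$.

If $\t$ is a power of $\s$, then $\t_{j+1}=\s_i$ for some $i\geq k+1$. By \eqref{eq:chi} and \eqref{eq:nu}, $\chi(\v,\s_i)/r_i$ is a decreasing function of $i$, and the claim follows.

Otherwise $\mu_i<\mu(\t)<\mu_{i+1}$ for some $i\geq1$, and $\rk\t>r_{i+1}$ by Lemma \ref{lem:minimal}. Lemma \ref{lem:nested} then shows that $\mu_{i+1}\notin I(\t)$, so $i=k$. By \eqref{eq:size} for $\t$, we have $\Delta(\v)<(\rk\t)^{-2}<r_{k+1}^{-2}$. Thus \eqref{eq:T} holds.
\end{proof}

\section{Resolving $\OO_X$ by spherical bundles}\label{sec:resolution}

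We first describe when a spherical object is stable. The next lemma is a reformulation of \cite[Proposition 6.3]{BM14b}, and we include the short proof.

\begin{Lem}\label{lem:spherical}
Let $\sigma$ be a stability condition.
\begin{enumerate}
\item There are at most two $\sigma$-stable spherical objects of a given phase. If there are two, their ranks have opposite signs and $z_\sigma$ lies between their holes.
\item A $\sigma$-semistable spherical object $A$ is stable if and only if $(z_\sigma,z_A)$ contains no hole. If it is not stable, it has exactly two Jordan--H\"older factors $A_1,A_2$ up to isomorphism, and they can be numbered so that $z_{A_1}\in(z_\sigma,z_A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Nonisomorphic stable objects of the same phase have $\chi\leq0$. By \eqref{eq:positive}, two such spherical objects have classes $\t_1$ and $-\t_2$, where $\t_1,\t_2$ are holes. Since the phases agree, a positive combination of $\t_1$ and $\t_2$ lies in $\ker Z_\sigma$.

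(2) After a shift, $A$ has positive rank. Suppose that it is not stable. Its class is primitive, so (S4) and (1) give $\v(A)=m_1\t_1-m_2\t_2$ with $m_1,m_2>0$. Then $\t_1$ lies between $\t_2$ and $z_A$, and hence in $(z_\sigma,z_A)$.

Conversely, suppose that $A$ is stable and that $\t\in(z_\sigma,z_A)$ is a hole. Applying (S3) in a chamber whose closure contains $\sigma$, we find a $\sigma$-semistable spherical object of class $\t$. After an even shift it has the same phase as $A$. By the previous paragraph, it has a stable factor of positive rank whose hole lies in $(z_\sigma,\t]$. This factor is not $A$, which contradicts (1).
\end{proof}

\begin{Cor}\label{cor:move}
\begin{enumerate}
\item Let $\sigma(t)$, $0\leq t\leq1$, be a path and let $A$ be a $\sigma(0)$-stable spherical object. If $(z_{\sigma(t)},z_A)$ contains no hole for $t<1$, then $A$ is $\sigma(t)$-stable for $t<1$ and is $\sigma(1)$-semistable.
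\item Let $P$ be a spherical bundle and let $z\in\DD$ have $x$-coordinate different from $\mu(P)$. If no hole lies on or above $(z_P,z]$, then $z$ is geometric and $P$ is $\sigma_z$-stable.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from Lemma \ref{lem:spherical} and (S3). In (2), the region on or above $(z_P,z]$ is convex and consists of geometric points. By (S2), $P$ is stable at some point of this region. Now apply (1) and Lemma \ref{lem:spherical}.
\end{proof}

\begin{Prop}\label{prop:resolution}
Let $\s$ be minimal, and let $P_k$ be the spherical bundle of class $\s_k$. Then $H^1(X,P_1)=0$, and for every $k\geq1$ there is an exact sequence
\begin{equation}\label{eq:resolution}
0\to\OO_X\to P_k^{\oplus d_{k+1}/d_1}\to P_{k+1}^{\oplus d_k/d_1}\to0 .
\end{equation}
\end{Prop}

\begin{proof}
Let $k\geq0$ and $z\in(\s_k,\s_{k+1})$. By Lemma \ref{lem:minimal} and Corollary \ref{cor:move}, $P_k[1]$ and $P_{k+1}$ are $\sigma_z$-stable. They lie in the heart and their holes are collinear with $z$, so they have the same phase. Hence $\Ext^1(P_{k+1},P_k)=0$. For $k=0$, Serre duality gives $H^1(X,P_1)=0$.

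Let $k\geq1$ and put $N=r_1+a_1$. By the same two results, $P_{k-1}[1]$ is stable at all points strictly above $z$. It is therefore $\sigma_z$-semistable, of the same phase as $P_{k+1}$. Since $-\s_{k-1}=\s_{k+1}-N\s_k$, its Jordan--H\"older factors are one copy of $P_{k+1}$ and $N$ copies of $P_k[1]$. The first factor is $P_{k+1}$, because $\Hom(P_k,P_{k-1})=0$. As $\Ext^1(P_k,P_k)=0$, the quotient is $P_k[1]^{\oplus N}$. We obtain an exact sequence
\[
0\to P_{k-1}\to P_k^{\oplus N}\to P_{k+1}\to0 .
\]
For $k=1$ this is \eqref{eq:resolution}.

Let $k\geq2$ and put $b=d_k/d_1$ and $b'=d_{k-1}/d_1$. By induction there is an injection $\OO_X\to P_{k-1}^{\oplus b}$ with cokernel $P_k^{\oplus b'}$. Compose it with $P_{k-1}^{\oplus b}\to P_k^{\oplus Nb}$. The new cokernel is $P_k^{\oplus b'}\oplus P_{k+1}^{\oplus b}$, since $\Ext^1(P_{k+1},P_k)=0$. As $P_k$ is simple, the kernel of the surjection $P_k^{\oplus Nb}\to P_k^{\oplus b'}$ is a sum of $Nb-b'=d_{k+1}/d_1$ copies of $P_k$. It contains $\OO_X$ with quotient $P_{k+1}^{\oplus b}$.
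\end{proof}

This already gives one implication of Theorem \ref{thm:class}.

\begin{Prop}\label{prop:failure}
Let $\s$ be minimal and let $\v\in T(\s,k)$ satisfy \eqref{eq:standing}. Every semistable sheaf $E$ of class $\v$ has $h^0(X,E)>0$ and
\[
h^1(X,E)\geq\frac{d_k}{d_1}\dim\Hom(E,P_{k+1})>0 .
\]
If $\v\neq\s_{k+1}$, then $\dim\Hom(E,P_{k+1})\geq\chi(\v,\s_{k+1})$.
\end{Prop}

\begin{proof}
We have $\Hom(E,P_k)=0$ by stability. Applying $\Hom(E,-)$ to \eqref{eq:resolution} embeds $\Hom(E,P_{k+1})^{\oplus d_k/d_1}$ in $\Ext^1(E,\OO_X)=H^1(X,E)^\vee$. If $\v=\s_{k+1}$, then $E=P_{k+1}$. Otherwise, either $\mu(\v)<\mu_{k+1}$, or the slopes are equal and $\hgt(\v)\leq0<\hgt(\s_{k+1})$. In both cases $\Hom(P_{k+1},E)=0$ by Gieseker semistability, so $\dim\Hom(E,P_{k+1})\geq\chi(\v,\s_{k+1})>0$. Finally, $\chi(E)/r=1+n\mu(\v)^2-\Delta(\v)>0$ by \eqref{eq:size}, and $H^2(X,E)=0$. Hence $h^0(X,E)>0$.
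\end{proof}

\section{A vanishing theorem for the general sheaf}\label{sec:vanishing}

Throughout this section, $\v$ is primitive of positive rank with $\v^2>0$. We write $\mu=\mu(\v)$ and $\Delta=\Delta(\v)>0$.

\begin{Def}
An object $A$ is \emph{$\v$-pure} if, for general $E\in M_H(\v)$, at most one of the groups $\Ext^i(A,E)$ is nonzero.
\end{Def}

\subsection{The geodesic $\v^\perp$}
The line $\v^\perp$ has gradient $2n\mu$, and on it we have $\hgt=\Delta-n(x-\mu)^2$. Let $L=\v^\perp\cap\DD$, and let $\tau$ be the point of $L$ with $x=\mu$. A hole $\t$ lies above $\v^\perp$ exactly when $\chi(\t,\v)>0$, and
\begin{equation}\label{eq:sinh}
|\chi(\t,\v)|=\sqrt{2\v^2}\,\sinh\dist(\t,L).
\end{equation}
The lines through $\v$ that meet $\DD$ are the geodesics perpendicular to $L$. Projection from $\v$ is thus the nearest point projection $\pi\colon\DD\to L$. For $c\in L$ and $z\in\DD$, let
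\[
B(c,z)=\{p\in L\mid\dist(c,p)\leq\dist(c,\pi(z))\}.
\]

A \emph{Hilbert line} is a line joining $\v$ to an integral vector $\u$ with $\u^2=0$ and $\langle\u,\v\rangle=1$. Its intersection with $L$ is a \emph{Hilbert point}. A \emph{unimodular pair} is a pair of integral isotropic vectors $\w=(r',d',a')$ and $\w'=(r'',d'',a'')$ with $r',a',r'',a''\geq0$ and $\chi(\w,\w')=1$. The formula for $\chi$ shows that
\begin{equation}\label{eq:signs}
d'd''\geq0\qquad\text{for every unimodular pair.}
\end{equation}

\begin{Lem}\label{lem:hilbert}
The Hilbert points form a closed discrete subset of $L$, and every Hilbert line joins a unimodular pair. If $\mu\notin\Z$, then:
\begin{enumerate}
\item both members of the pair have positive rank, and $\tau$ is not a Hilbert point;
\item if the line through $\v$ and $z\in\DD$ contains a point of height greater than $1/4$, then $B(c,z)$ contains no Hilbert point for all $c\in L$ sufficiently close to $\tau$.
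\end{enumerate}
\end{Lem}

\begin{proof}
The Hilbert point defined by $\u$ is represented by the integral vector $(\v^2)\u-\v$, which has square $-\v^2$. This gives the first claim. The vector $\u'=\v-\frac{\v^2}2\u$ is isotropic and $\langle\u,\u'\rangle=1$. Up to signs, $\u$ and $\u'$ therefore form a unimodular pair $\w,\w'$.

If one of them has rank zero, then it is $(0,0,1)$ and the other has rank one. The line is then vertical and $\mu\in\Z$. Every vertical line contains $(0,0,1)$, so (1) follows. Moreover, if $\mu\notin\Z$, then \eqref{eq:chi} gives $n(\mu(\w)-\mu(\w'))^2\leq1$. Hence the height is at most $1/4$ on a Hilbert line.

The line through $\v$ of gradient $2n\mu+\lambda$ has maximal height $\lambda^2/4n-\Delta$, and it meets $\v^\perp$ at $x=\mu+2\Delta/\lambda$. The reflection $x\mapsto2\mu-x$ that preserves heights is an isometry of $\DD$, so $B(\tau,z)$ is symmetric about $x=\mu$. Thus the nonvertical lines from $\v$ to points of $B(\tau,z)$ have maximal height at least that of the line through $z$. Under the hypothesis of (2), $B(\tau,z)$ therefore contains no Hilbert point. By discreteness, the same holds for $B(c,z)$ with $c$ near $\tau$.
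\end{proof}

Let $W$ be the set of $z\in\DD$ such that $z$ is not a hole, $\pi(z)$ is not a Hilbert point, and the open segment $(\pi(z),z)$ contains no hole. By discreteness we have the following property.
\begin{equation}\label{eq:nbhd}
\parbox{0.85\textwidth}{A compact interval in $L$ without Hilbert points has a neighborhood in $\DD$ all of whose points, except the holes on $L$, belong to $W$.}
\end{equation}
Call $\sigma$ \emph{good} if $z_\sigma\in W$ and the general $E\in M_H(\v)$ is $\sigma$-stable.

\begin{Lem}\label{lem:good}
If a path of stability conditions lies over $W$ and starts at a good stability condition, then all of its points are good.
\end{Lem}

\begin{proof}
We first show that there is a $\sigma$-stable object of class $\v$ whenever $z_\sigma\in W$. The isotropic case of (S5) would put $z_\sigma$ on a Hilbert line. In the spherical case, choose a vector $p$ representing $\pi(z_\sigma)$, represent $z_\sigma$ by $p+\lambda\v$, and write $\u=\kappa(p+\lambda'\v)$. Then $Z_\sigma(\u)=\kappa(\lambda'-\lambda)Z_\sigma(\v)$ and $\langle\u,\v\rangle=\kappa\lambda'\v^2$. The conditions of (S5) give $\lambda'(\lambda'-\lambda)<0$. So the hole $\pm\u$ lies in $(\pi(z_\sigma),z_\sigma)$, contrary to $z_\sigma\in W$.

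Goodness is an open condition along the path by (S3). Let $\sigma$ be a limit of good points of the path. By openness and local finiteness, there is a chamber whose closure contains $\sigma$ and in which the general $E$ is stable. For $\sigma'$ in this chamber, $E\mapsto E$ defines a generically injective rational map $M_H(\v)\dashrightarrow M_{\sigma'}(\v)$. Both varieties are irreducible of the same dimension, so the map is dominant. The $\sigma$-stable objects form a nonempty open subset of $M_{\sigma'}(\v)$. Hence $\sigma$ is good.
\end{proof}

\subsection{Moving along the geodesic}

\begin{Prop}\label{prop:pure}
Let $\sigma$ be good, let $A$ be a $\sigma$-stable spherical object, and let $c\in L$. Assume that:
\begin{enumerate}
\item[(a)] the points $c$, $z_\sigma$, $z_A$ are collinear, and $c=z_A$ if $z_A\in L$;
\item[(b)] either $z_\sigma=c$ or $(c,z_\sigma]\subset W$;
\item[(c)] the interval $B(c,z_A)$ contains no Hilbert point.
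\end{enumerate}
Then $A$ is $\v$-pure.
\end{Prop}

\begin{proof}
Suppose that a sheaf $E$ of class $\v$ and a spherical object $A'$ are stable for the same stability condition, with phases $\phi$ and $\phi'$. No shift of $E$ is isomorphic to $A'$. So stability and Serre duality give
\begin{equation}\label{eq:degrees}
\Ext^i(A',E)=0\qquad\text{unless}\qquad\phi'-\phi<i<\phi'-\phi+2 .
\end{equation}
By (S4), this remains true if $A'$ is only semistable. It leaves at most two consecutive degrees. It leaves only one if the kernel of the central charge is collinear with $z_{A'}$ and $\v$, since then $\phi'-\phi\in\Z$.

We argue by induction on $|\chi(\v(A),\v)|$. We will move $\sigma$ by lifting paths in $W$, so it stays good by Lemma \ref{lem:good}.

Suppose first that $\chi(\v(A),\v)=0$, so that $z_A=c$. By \eqref{eq:nbhd}, a small punctured disc about $c$ lies in $W$. Move $z_\sigma$ straight towards $c$ into this disc, and then around $c$ until it lies on the line through $c$ and $\v$. By Corollary \ref{cor:move}, $A$ remains semistable, and \eqref{eq:degrees} shows that it is $\v$-pure.

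Now suppose that $z_A\notin L$. By Lemma \ref{lem:spherical} and (b), the segment $(c,z_A)$ contains no hole. If $z_\sigma$ is not on this segment, then $c\in[z_\sigma,z_A)$. In that case $c$ is not a hole, so a neighborhood of $c$ lies in $W$. Thus, moving along the line, we may assume in all cases that $z_\sigma\in(c,z_A)$ is as close to $c$ as we wish. The object $A$ remains stable.

Put $f=\pi(z_A)$. Let $c_1$ be the first point of $[c,f]$ such that $(c_1,z_A)$ contains a hole, and let $c_1=f$ if there is no such point. This makes sense because the triangle with vertices $c,f,z_A$ contains finitely many holes. By (c) and \eqref{eq:nbhd}, we can move $z_\sigma$ along a segment in $W$, close to $[c,c_1]$, to a point $z_1\in(c_1,z_A)$ with $(c_1,z_1]\subset W$. Let $\sigma_1$ be the resulting good stability condition. By Corollary \ref{cor:move}, $A$ is $\sigma_1$-semistable. If $c_1=f$, then $z_1$, $z_A$ and $\v$ are collinear, and $A$ is $\v$-pure by \eqref{eq:degrees}.

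Otherwise, Lemma \ref{lem:spherical} gives two stable factors $A_1,A_2$, whose ranks have opposite signs, with
\[
\v(A)=m_1\v(A_1)+m_2\v(A_2),\qquad m_1,m_2>0 .
\]
Here $z_{A_1}\in(z_1,z_A)$. The hole $z_{A_2}$ lies on the same line, on the other side of $z_1$. Since $(c_1,z_1]\subset W$, it either equals $c_1$ or lies across $L$. It follows that $\chi(\v(A_1),\v)$ is nonzero, and that $\chi(\v(A_2),\v)$ is zero or has the same sign. Therefore
\[
|\chi(\v(A_j),\v)|<|\chi(\v(A),\v)|\qquad(j=1,2).
\]
For $j=1$ this follows from \eqref{eq:sinh}, and for $j=2$ from the expression for $\v(A)$.

By \eqref{eq:sinh}, both $z_{A_j}$ are closer to $L$ than $z_A$ is. All three points lie on one geodesic through $c_1$. Hence each $z_{A_j}$, or its image under the half-turn about $c_1$, lies in $[c_1,z_A]$. This half-turn commutes with $\pi$, so
\[
B(c_1,z_{A_j})\subset B(c_1,z_A)\subset B(c,z_A),
\]
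where the second inclusion holds because $c_1\in[c,f]$. Thus $(\sigma_1,A_j,c_1)$ satisfies (a), (b) and (c). By induction, $A_1$ and $A_2$ are $\v$-pure.

The objects $A_1$ and $A_2$ have the same phase. By \eqref{eq:degrees}, for general $E$ the groups $\Ext^i(A_j,E)$ are confined to the same two consecutive degrees. For a $\v$-pure object the sign of $\chi$ determines which of these degrees occurs, and neither occurs if $\chi=0$. So all the nonzero groups $\Ext^i(A_j,E)$ have the same degree $i$. Since $A$ is an iterated extension of $A_1$ and $A_2$, it is $\v$-pure.
\end{proof}

The next lemma will verify (c) for the bundle $P_{k+1}$ in \eqref{eq:resolution}.

\begin{Lem}\label{lem:nohilbert}
Let $\s\in\Sph$ and $k\geq1$, and suppose that $\mu_k<\mu\leq\mu_{k+1}$. Then no Hilbert line meets $[\s_{k-1},\s_{k+1}]$.
\end{Lem}

\begin{proof}
Write $\xi=\xi(\s)$ and $\xi'=\xi'(\s)$. Since $\mu\in I(\s)$, it is not an integer. Suppose that a Hilbert line meets the segment at $z=(x,y)$. Let $\w,\w'$ be its unimodular pair, with $\mu(\w)<x<\mu(\w')$. As $x\geq0$, \eqref{eq:signs} gives $\mu(\w)\geq0$. The line differs from $\ell(\s)$, because $\xi$ is irrational. The two chords cross, so their endpoints interlace:
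\[
\xi'<\mu(\w)<\xi<\mu(\w').
\]
The point $\v$ lies on the Hilbert line and outside $\overline\DD$, and $\mu<\xi$. Hence $\mu_k<\mu<\mu(\w)<x$.

Apply $R=R_{\s_k}$. The vectors $R(\w),R(\w')$ form a unimodular pair. The linear form $r_kd-d_kr$ changes sign under $R$, so both vectors have positive rank and slope less than $\mu_k$. Their chord crosses $\ell(\s)$ at $R(z)\in[\s_{k-1},\s_k)$. So one of the two slopes is greater than $\mu_{k-1}\geq0$, and by interlacing the other is less than $\xi'<0$. This contradicts \eqref{eq:signs}.
\end{proof}

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If \eqref{eq:region} holds, then $\v$ is a counterexample by Propositions \ref{prop:reduce} and \ref{prop:failure}. Assume now that $\v$ lies in no $T(\s,k)$. We prove that it satisfies weak Brill--Noether.

The assumption is unchanged when we divide $\v$ by a positive integer. If a semistable sheaf has at most one nonzero cohomology group, then so do all its iterated self-extensions. By semicontinuity and the irreducibility of the moduli spaces, we may therefore assume that $\v$ is primitive. Write $\mu=\mu(\v)$. If $\v^2\leq0$, then \eqref{eq:positive} and our assumption show that $\mu$ lies in no $I(\s)$.

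\subsection*{The case $\v^2=-2$}
Here $\v$ is minimal, and $H^1$ vanishes by Proposition \ref{prop:resolution}. This case is also contained in \cite{CNY} and \cite{Liu}.

\subsection*{The case $\v^2=0$}
We follow the method of \cite{CNY}. A hole $\t$ on or above the segment $(\s_0,\v)$ would satisfy $\mu(\t)<\mu\leq\xi(\t)$. As $\xi(\t)$ is irrational, this would give $\mu\in I(\t)$. So there is no such hole. Choose $z\in(\s_0,\v)$ with rational $x$-coordinate. By Corollary \ref{cor:move}, $\OO_X[1]$ is $\sigma_z$-stable.

We claim that every $E\in M_H(\v)$ is $\sigma_z$-stable. If not, by (S2) it is strictly semistable at a point $z'$ at or above $z$. The classes $\w_i$ of its Jordan--H\"older factors lie in the plane spanned by $z'$ and $\v$. In that plane only the multiples of $\v$ are orthogonal to $\v$, and no $\w_i$ is such a multiple since $\v$ is primitive. As $\sum\chi(\w_i,\v)=0$, some $\chi(\w_i,\v)$ is positive. Nonisomorphic factors have $\chi\leq0$, so $\w_i^2=-2$. By \eqref{eq:positive}, $\w_i$ has positive rank, and so its slope exceeds the $x$-coordinate of $z'$. Thus $\w_i$ is a hole on $(z',\v)$, a contradiction.

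Now $E$ and $\OO_X[1]$ are nonisomorphic stable objects of the same phase. Hence $H^1(X,E)^\vee=\Hom(E,\OO_X[1])=0$.

\subsection*{The case $\v^2>0$}
We use the notation of Section \ref{sec:vanishing}. By Proposition \ref{prop:CNY}, we may assume that $\mu\notin\Z$ and $a>0$. In particular $\s_0\notin L$.

For a rational number $\beta<\mu$ close to $\mu$, let $c$ be the point of $L$ with $x=\beta$. If $\beta$ is close enough, then no hole with slope in $[\beta,\mu)$ lies on or above $L$, and $[c,\tau]$ contains no Hilbert point. For $z$ at or above $c$, the segment $[\pi(z),z]$ lies on or above $[c,\tau)$. Thus the vertical ray going up from $c$ consists of geometric points of $W$. By (S2) and Lemma \ref{lem:good}, $\sigma_c$ is good.

Suppose first that, for $\beta$ arbitrarily close to $\mu$, no hole lies on or above $(\s_0,c]$. Then $\OO_X$ is $\sigma_c$-stable. Since $\hgt(\s_0)=1$, Lemma \ref{lem:hilbert} allows us to apply Proposition \ref{prop:pure} to $(\sigma_c,\OO_X,c)$. So $\OO_X$ is $\v$-pure, which is the assertion.

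Otherwise, for every $\beta$ close to $\mu$ there is a hole $\t$ on or above $(\s_0,c)$. Then $c$ is on or below $\ell(\t)$, and $\beta\in I(\t)$. Let $\s$ be the minimal class with $I(\t)\subset I(\s)$. The point $c$ is on or below $\ell=\ell(\s)$, and $\mu_k<\beta\leq\mu_{k+1}$ for some $k\geq1$. By \eqref{eq:nu}, $r_k^{-2}\geq\hgt(c)$, and $\hgt(c)$ tends to $\Delta>0$. So only finitely many pairs $(\s,k)$ occur. Fix one that occurs for $\beta$ arbitrarily close to $\mu$. Passing to the limit, we find that
\[
\mu_k<\mu\leq\mu_{k+1}\qquad\text{and}\qquad\tau\text{ is on or below }\ell .
\]
By \eqref{eq:nu}, $\v^\perp$ has larger gradient than $\ell$, so $\s_k$ is strictly above $\v^\perp$. As $\v\notin T(\s,k)$, we obtain
\begin{equation}\label{eq:twosigns}
\chi(\s_k,\v)>0\geq\chi(\s_{k+1},\v).
\end{equation}
Hence $L$ meets $(\s_k,\s_{k+1}]$ at a point $c'$, whose $x$-coordinate is at least $\mu$. We have $\hgt(\tau)\geq\hgt(c')\geq r_{k+1}^{-2}$.

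Consider the convex open set
\[
U=\{(x,y)\mid\mu_k<x<\mu_{k+1},\ \hgt(x,y)>(r_{k+1}+1)^{-2}\}.
\]
By Lemma \ref{lem:minimal}(2), no hole lies in or above $U$. By Corollary \ref{cor:move}, $P_k$ and $P_{k+1}$ are $\sigma_z$-stable for all $z\in U$. For $\beta$ close to $\mu$, we have $[c,c')\subset U$. We claim that both bundles are $\v$-pure.

The point $\v$ is below $\ell$. So the line through $\v$ and $\s_k$ passes above $\s_0$, where it has height greater than $1$. For $\beta$ close to $\mu$, Lemma \ref{lem:hilbert} and Proposition \ref{prop:pure} apply to $(\sigma_c,P_k,c)$. Thus $P_k$ is $\v$-pure.

By Lemma \ref{lem:nohilbert}, the interval $K=\pi([\s_{k-1},\s_{k+1}])$ contains no Hilbert point. It contains $\tau$ and $c'$, so $[c,c')\subset W$. It also contains $B(c',\s_{k+1})$. Indeed, that interval is the projection of the segment of $\ell$ with hyperbolic midpoint $c'$ and endpoint $\s_{k+1}$, while $\s_k$ is the hyperbolic midpoint of $[\s_{k-1},\s_{k+1}]$. If $c'=\s_{k+1}$, we apply Proposition \ref{prop:pure} to $(\sigma_c,P_{k+1},c')$. If not, then $c'\in U\cap W$ and $\sigma_{c'}$ is good by Lemma \ref{lem:good}, so we apply it to $(\sigma_{c'},P_{k+1},c')$. This proves the claim.

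By the claim and \eqref{eq:twosigns}, the general $E$ satisfies $\Ext^1(P_k,E)=0$ and $\Ext^2(P_{k+1},E)=0$. Applying $\Hom(-,E)$ to \eqref{eq:resolution} gives $H^1(X,E)=0$. Since $H^2(X,E)=0$ by stability, the proof is complete.
\end{proof}

\section{Consequences of Theorem \ref{thm:class}}\label{sec:consequences}

Let $\v$ be a counterexample, and let $(\s,k)$ be the pair with $\s$ minimal and $\v\in T(\s,k)$. Put $m=r_kd-d_kr$. Since $\mu(\v)-\mu_k=m/rr_k$, the conditions on the slope in \eqref{eq:region} are equivalent to
\begin{equation}\label{eq:m}
1\leq m\leq\frac{rd_1}{r_{k+1}}.
\end{equation}
In particular, by \eqref{eq:identities},
\begin{equation}\label{eq:rbound}
r\geq\frac{r_{k+1}}{d_1}=\frac{r_1r_k}{d_1}+nd_k>nd_k .
\end{equation}
When $k=1$, we also use the integer $e=r_1\chi(\s,\v)-r$. Direct substitution gives
\begin{equation}\label{eq:e}
r_1^2\,\v^2=2(nm^2-re),\qquad r_1^2\,\chi(\v,\s_2)=r-2nd_1m+er_2 .
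\end{equation}
If $\s=\v(\OO_X(pH))$, then $(r,m,e)$ is the twist of $\v$ by $\OO_X(-pH)$. In that case every integral triple $(r,m,e)$ comes from a Mukai vector.

\subsection{Uniform bounds}

\begin{Thm}\label{thm:uniform}
Every counterexample satisfies $r\geq n+1$, $a\geq n+1$ and $\v^2<\frac{2}{n+1}r^2$. For every $n$, the first two bounds are attained and the constant in the third is optimal.
\end{Thm}

\begin{proof}
The bound on $r$ follows from \eqref{eq:rbound}. By \eqref{eq:size}, $\Delta(\v)<1/(r_1^2r_2)\leq1/(n+1)$, which is the bound on $\v^2$.

Put $\xi=\xi(\s)$ and $\mu=\mu(\v)$. Using $\s\cdot\xi=\xi$, we find
\[
\frac1{dd_1}\leq\frac{r_1}{d_1}-\frac rd<\frac{r_1}{d_1}-\frac1\xi=\frac1{d_1(r_1+nd_1\xi)},
\]
so $d\geq r_1+1$. Since $r_2\geq r_1+1$, we also have
\[
\frac ad=n\mu-\frac{\Delta(\v)}\mu>\frac{nd_1}{r_1}-\frac1{r_1r_2d_1}\geq\frac n{r_1}\Bigl(1-\frac1{r_2}\Bigr)\geq\frac n{r_1+1}.
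\]
Hence $a>n$.

For every $\s\in\Sph$, the class $\s_2$ lies in $T(\s,1)$. Taking $\s=(1,1,n+1)$ and $\s=(n+1,1,1)$ gives the counterexamples $(n+1,n+2,n^2+3n+1)$ and $(n^2+3n+1,n+2,n+1)$, both of which appear in \cite{CNY}. Finally, take $\s=(1,1,n+1)$, $m=1$, $e=-j$ and $r=2n+1+j(n+1)$ with $j\geq0$. By \eqref{eq:m} and \eqref{eq:e}, this is a counterexample with $\v^2=2n+2rj$. As $j\to\infty$, the ratio $\v^2/r^2$ tends to $2/(n+1)$.
\end{proof}

\subsection{The largest degree of a counterexample}

\begin{Lem}\label{lem:rank}
We have $r>2nd_1$, unless $d_1=1$ and $\v=\s_2$. In particular, the counterexamples with $r\leq2n$ are the vectors $(n+r_1^2,\,r_1+a_1,\,n+a_1^2)$ with $r_1a_1=n+1$ and $1\leq r_1\leq\sqrt n$.
\end{Lem}

\begin{proof}
If $k\geq2$, then $r>nd_2\geq3nd_1$ by \eqref{eq:rbound}. Let $k=1$. If $m\geq2$, then $r\geq2r_2/d_1>2nd_1$ by \eqref{eq:m}. If $e\leq0$, then $r>2nd_1$ by \eqref{eq:e}. There remains the case $m=1$ and $e\geq1$. Since $r>n$, \eqref{eq:e} forces $\v^2=-2$ and $r\leq re=n+r_1^2\leq r_2$. By Lemma \ref{lem:minimal}(2), $\v=\s_2$, and then $d_1=1$.
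\end{proof}

\begin{Thm}\label{thm:degree}
For $r>2n$, the largest degree of a counterexample of rank $r$ is the number given in Theorem \ref{thm:main}(4).
\end{Thm}

\begin{proof}
Put $q=\lfloor(r-1)/2n\rfloor\geq1$, so that $2nq<r\leq2n(q+1)$. We determine all degrees $d>rq$ of counterexamples. By Lemma \ref{lem:rank}, $d_1\leq q$. The interval $I(\s)$ contains $d/r>q$ and contains no integer, so $d_1/r_1\geq q$. Hence $\s=(1,q,nq^2+1)$. If $k\geq2$, then \eqref{eq:rbound} gives
\[
r\geq\frac{r_2}q+nd_2>4nq\geq2n(q+1),
\]
which is false. So $k=1$ and $d=rq+m$.

By \eqref{eq:e}, the largest value of $e$ allowed by $\v^2\geq-2$ is $\lfloor(nm^2+1)/r\rfloor$. Thus, for $m\geq1$, there is a counterexample of degree $rq+m$ if and only if
\begin{equation}\label{eq:test}
m(nq^2+1)\leq rq\qquad\text{and}\qquad r+(nq^2+1)\left\lfloor\frac{nm^2+1}r\right\rfloor>2nqm .
\end{equation}
Both conditions hold for $m=1$. The first implies $m<2(q+1)/q$.

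Let $q\geq2$, so that $m\leq2$. Since $r\leq4nq$, the second condition for $m=2$ requires $r\leq4n+1$. This means that $r=4n+1$ and $q=2$, and then both conditions hold.

Let $q=1$, so that $m\leq3$ and $2n<r\leq4n$. For $m=2$, the first condition is $r\geq2n+2$. The floor in \eqref{eq:test} is then $1$, and the second condition is $r\geq3n$. For $m=3$, the first condition is $r\geq3n+3$. The floor is then $2$, and the second condition is $r\geq4n-1$.
\end{proof}

\subsection{The number of counterexamples}

\begin{Thm}\label{thm:count}
The series
\begin{equation}\label{eq:C}
C=\sum_{n\geq1}\ \sum_{\s\ \mathrm{minimal}}\ \sum_{k\geq1}\frac{d_1(nd_1^2+3r_k^2)}{3r_k^3r_{k+1}^3}
\end{equation}
converges, and $N(r)=Cr^2+O_\epsilon(r^{1+\epsilon})$ for every $\epsilon>0$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:class} and Proposition \ref{prop:reduce}, the counterexamples are partitioned by the triples $(n,\s,k)$ with $\s$ minimal. Fix a triple and put $f(x)=r_{k+1}^{-2}+n(\mu_{k+1}-x)^2$. Then
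\[
\alpha(n,\s,k)=\int_{\mu_k}^{\mu_{k+1}}f(x)\,dx
\]
is the corresponding term of \eqref{eq:C}, and $\alpha\leq w_k\delta_k$. By \eqref{eq:size} and $r_{k+1}\geq2r_k$, for fixed $n$ we have
\begin{equation}\label{eq:sums}
\sum_kw_k\leq|J(\s)|=\frac1{nr_1d_1},\qquad
\sum_{\s,k}\delta_k\leq\sum_{r_1,d_1\geq1}\frac2{nr_1^2d_1^2}=O\Bigl(\frac1n\Bigr).
\end{equation}
So the terms of \eqref{eq:C} with a given $n$ have sum $O(n^{-2})$, and the series converges.

Fix $r\geq2$. For each integer $d\in(r\mu_k,r\mu_{k+1}]$, the conditions $-r^{-2}\leq\Delta(\v)<f(d/r)$ allow $rf(d/r)+O(1)$ values of $a$. On this range $f$ is monotone and at most $\delta_k\leq w_k$. The triple therefore contributes
\[
\alpha(n,\s,k)\,r^2+O(rw_k+1)
\]
to $N(r)$, with an absolute implied constant. Call the triple \emph{active} if $r_{k+1}\leq rd_1$. By \eqref{eq:m}, the other triples contribute nothing.

An active triple has $nd_1<r$ and $k=O(\log r)$. Given $n$ and $d_1$, the rank $r_1$ divides $nd_1^2+1\leq r^2$, so there are $O_\epsilon(r^{\epsilon/2})$ choices for $\s$. By \eqref{eq:sums}, the sum of the error terms over all active triples is
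\[
O_\epsilon\Bigl(r^{\epsilon/2}\sum_{nd_1<r}\Bigl(\frac r{nd_1}+\log r\Bigr)\Bigr)=O_\epsilon(r^{1+\epsilon}).
\]
An inactive triple has $w_k\leq\min(1/r,1/n)$. By \eqref{eq:sums}, the sum of $\alpha$ over these triples is
\[
O\Bigl(\sum_{n\geq1}\frac1n\min\Bigl(\frac1r,\frac1n\Bigr)\Bigr)=O\Bigl(\frac{\log r}r\Bigr).
\]
Including them changes the main term by $O(r\log r)$, and the theorem follows.
\end{proof}

\subsection{Higher Picard rank}
The following example shows that both finiteness and the bound $r>n$ fail without the hypothesis $\Pic(X)=\Z H$.

\begin{Ex}\label{ex:rho2}
Fix $r\geq3$ and an integer $j\geq1$ such that $4j+1$ is not a square. By \cite[Corollary 2.9]{Mor84}, there is a K3 surface $Y$ with $\Pic(Y)=\Z M\oplus\Z G$, where
\[
M^2=2j,\qquad M\cdot G=1,\qquad G^2=-2 .
\]
This lattice has no nonzero isotropic vector, and no vector of square $-2$ is orthogonal to $M$. After reflections and a change of sign, we may assume that $M$ is ample. Then $G$ is effective of $M$-degree one, so it is an irreducible curve. The class $H=rM+G$ is primitive, and it is ample since $H\cdot G=r-2>0$. We have $H^2=2n$ with $n=jr^2+r-1$.

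The vector $\v=(r,H,jr+1)$ has square $-2$, so there is an $H$-semistable sheaf $E$ of this class \cite[Theorem 2.1]{CNY}. The sheaf $F=E(-M)$ has class $(r,G,0)$ and positive slope, so $h^0(Y,F)\geq r$. Let $F'\subset F$ be generated by $r$ independent sections.

Suppose that $\rk F'<r$. A globally generated torsion-free sheaf with $c_1=0$ is trivial, so $D=c_1(F')$ is nonzero. It is also nef, and hence $D^2\geq2$. The Hodge index theorem gives $(D\cdot H)^2\geq4n>r^2$, whereas semistability gives $D\cdot H\leq r-2$. This contradiction shows that $\OO_Y(M)^{\oplus r}\subset E$. Therefore
\[
h^0(Y,E)\geq r(j+2)=\chi(E)+r-1,
\]
and $h^1(Y,E)\geq r-1$. Letting $j$ vary gives counterexamples of rank $r$ with $n$ arbitrarily large.
\end{Ex}

\begin{thebibliography}{CNY24}

\bibitem[BB17]{BB17}
A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017), 75--124.

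\bibitem[BM14a]{BM14a}
A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[BM14b]{BM14b}
A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Bri08]{Bri08}
T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CNY21]{CNY}
I.~Coskun, H.~Nuer and K.~Yoshioka, \emph{The cohomology of the general stable sheaf on a K3 surface}, Adv. Math. \textbf{426} (2023); arXiv:2106.13047. Statements are numbered as in the arXiv version of June 2021.

\bibitem[CNY24]{CNY24}
I.~Coskun, H.~Nuer and K.~Yoshioka, \emph{Weak Brill--Noether on abelian surfaces}, arXiv:2408.06095.

\bibitem[DLP85]{DLP85}
J.-M.~Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

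\bibitem[Fey20]{Fey20}
S.~Feyzbakhsh, \emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing}, J. Reine Angew. Math. \textbf{765} (2020), 101--137.

\bibitem[GH98]{GH98}
L.~G\"ottsche and A.~Hirschowitz, \emph{Weak Brill--Noether for vector bundles on the projective plane}, in Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 63--74.

\bibitem[KLS06]{KLS06}
D.~Kaledin, M.~Lehn and C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[Kaw12]{Kaw}
K.~Kawatani, \emph{A hyperbolic metric and stability conditions on K3 surfaces with $\rho=1$}, arXiv:1204.1128.

\bibitem[Liu22]{Liu}
Y.~Liu, \emph{The cohomology of spherical vector bundles on K3 surfaces}, arXiv:2210.11030.

\bibitem[Mor84]{Mor84}
D.~R.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

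\bibitem[Muk87]{Muk87}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[Tod08]{Tod08}
Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008), 2736--2781.

\bibitem[Yos01]{Yos01}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}

\end{document}
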